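\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\tr}{{\mathrm{tr}}}

\begin{document}

\title[The growth of the stable systolic constant]{The growth of Gromov's stable systolic constant with the Betti number.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all $m,q\geq 2$ the best constant in Gromov's inequality $\stsys_q^m\leq C\vol$, for manifolds of dimension $mq$ with $q$-th Betti number at most $b$, has the exact order $b^{m-1}$. Both estimates come from short vectors in tensor products of lattices.
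\end{abstract}

\maketitle

\section{Introduction}

In \cite[Section 7.4]{Gr83} Gromov proves that a non-zero cup product on a closed manifold bounds its stable systoles in terms of its volume. The constant in this inequality depends on the topology of the manifold. The problem of understanding this dependence goes back to \cite{Gr83,Gr96} and was taken up in \cite{BK} and \cite{Katz}. We determine the order of growth of the constant, as a function of the Betti number, for products of any number of classes of the same degree.

Let $M$ be a Riemannian manifold of dimension $n$. Unless stated otherwise, manifolds are smooth, closed, connected and oriented. The \textit{stable norm} $\|a\|$ of $a\in H_q(M;\R)$ is the infimum of $\sum |r_i|\vol_q(c_i)$ over the real Lipschitz cycles $\sum r_ic_i$ representing $a$. The image $H_q(M;\Z)_{\R}$ of the integral homology is a lattice of rank $b_q(M)$, and the \textit{stable $q$-systole} is
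$$\stsys_q(M):=\min\{\|a\| \mid 0\neq a\in H_q(M;\Z)_{\R}\}.$$
We put
$$\sigma_{m,q}(b):=\sup \frac{\stsys_q(M)^m}{\vol(M)},$$
where $M$ runs through the Riemannian manifolds of dimension $mq$ with $b_q(M)\leq b$ on which some product of $m$ classes of $H^q(M;\R)$ is non-zero. For $q=1$ such a manifold maps with non-zero degree to a torus, and $\sigma_{m,1}(b)$ is bounded independently of $b$ by \cite{Gr83}. Our main result, Theorem \ref{main}, treats all other degrees: for $m,q\geq 2$ and $b\geq m$ one has
$$c\, b^{m-1}\leq \sigma_{m,q}(b)\leq C\, b^{m-1}$$
with positive constants $c$ and $C$ that do not depend on $b$.

The best general estimate known to us is due to Bangert and Katz \cite{BK}, who derive $\sigma_{m,q}(b)=O((b\log b)^m)$ from transference theorems. For two factors a linear upper bound was available, see \cite{Hebda,BK}. In the other direction Katz \cite{Katz} obtains a lower bound of order $\sqrt{b}$ for the square of the \textit{conformal} $2$-systole of certain $4$-manifolds, under a hypothesis on the period map which was later established in \cite{Scaduto}. Up to a constant the conformal systole is an upper bound for the normalised stable one, so this does not bound $\sigma_{2,2}$ from below. We are not aware of a published proof that $\sigma_{m,q}$ is unbounded for some $m$ and $q$.

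The cup product is a non-zero vector in the $m$-th tensor power of the homology lattice, and it is known to govern the stable systolic constant of $M$ (see \cite{Brunnbauer}). A manifold with small volume and large systole thus requires a tensor which is much shorter than all split tensors. For two factors the identity in $L\otimes L^*$ serves this purpose. For more factors we use the multiplication of a number field of large degree and bounded root discriminant.

Section \ref{tensor} bounds the length of a vector in a tensor product of several lattices. In Section \ref{upper} this gives the upper bound, also for classes of different degrees. Section \ref{spheres} turns short tensors into Riemannian manifolds and settles the case of the connected sums of copies of $S^q\times S^q$. The lattices needed in general are constructed in Section \ref{fields}, where the proof of the main theorem is completed.

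\section{Tensor products of Euclidean lattices}\label{tensor}

The \textit{minimum} of a Euclidean lattice $L$ is $\min(L):=\min\{x\cdot x\mid 0\neq x\in L\}$. Minkowski's theorem, applied to the sublattice they generate, shows that any $r$ linearly independent vectors of $L$ with Gram matrix $A$ satisfy
\begin{equation}\label{mink}
\min(L)\leq r\,(\det A)^{1/r}.
\end{equation}

Let $E$ and $E'$ be Euclidean spaces. A tensor $z\in E\otimes E'$ of rank $r$, viewed as a matrix in orthonormal bases, has $r$ non-zero singular values $s_1,\dots,s_r$. One has $z\cdot z=\sum s_i^2$, and the \textit{trace norm} of $z$ is $\|z\|_{\tr}:=\sum s_i$. This is a norm, it is preserved by isometric embeddings of $E$ and $E'$, and $\|x\otimes y\|_{\tr}=|x|\,|y|$.

The next proposition is the analogue for the trace norm of the estimate for tensors of given rank in \cite[Chapter 7]{Kitaoka}, \cite[Proposition 3.2]{Coul} and \cite[Section 3]{CN}, and it is proved in the same way. For this norm the rank drops out of the result.

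\begin{prop}\label{trace}
Let $L$ and $L'$ be Euclidean lattices and $0\neq z\in L\otimes L'$. Then
$$\|z\|_{\tr}^2\geq \min(L)\min(L').$$
\end{prop}

\begin{proof}
Let $r$ be the rank of $z$. By the elementary divisor theorem $z=\sum_{i=1}^r x_i\otimes y_i$ with linearly independent $x_i\in L$ and linearly independent $y_i\in L'$. If $A$ and $B$ are the Gram matrices of these two families, then $s_1^2,\dots,s_r^2$ are the eigenvalues of $AB$. The inequality between the arithmetic and the geometric mean and (\ref{mink}) give
$$\|z\|_{\tr}\geq r\,(\det A\det B)^{1/2r}\geq r\left(\frac{\min(L)}{r}\cdot\frac{\min(L')}{r}\right)^{1/2}. \qedhere$$
\end{proof}

\begin{cor}\label{several}
Let $L_1,\dots,L_m$ be Euclidean lattices of ranks $b_1,\dots,b_m$, where $m\geq 2$.
\begin{itemize}
\item[(a)] $\min(L_1\otimes\dots\otimes L_m)\geq (b_1\cdots b_{m-1})^{-1}\prod_{j=1}^m\min(L_j)$.
\item[(b)] Every non-zero $z\in (L_1\otimes\dots\otimes L_{m-1})\otimes L_m$ satisfies
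$$\|z\|_{\tr}^2\geq (b_1\cdots b_{m-2})^{-1}\prod_{j=1}^m\min(L_j).$$
\end{itemize}
\end{cor}

\begin{proof}
A non-zero $z\in L_1\otimes L'$ has rank at most $b_1$. Hence
$$z\cdot z\geq \|z\|_{\tr}^2/b_1\geq \min(L_1)\min(L')/b_1,$$
and (a) follows by induction. For (b) apply Proposition \ref{trace} and bound the minimum of $L_1\otimes\dots\otimes L_{m-1}$ by (a).
\end{proof}

\section{Euclidean structures on homology}\label{upper}

Let $M$ be a Riemannian $n$-manifold. For a $q$-form $\omega$ we write $|\omega(x)|$ for its Euclidean norm at $x$. Its \textit{comass} is the supremum of its values on orthonormal $q$-frames. The comass is at most $\sup_x|\omega(x)|$, and a form of comass at most $1$ satisfies $|\omega(x)|^2\leq\binom nq$. By Federer's duality theorem \cite{Federer}
\begin{equation}\label{federer}
\|a\|=\sup\{\langle\omega,a\rangle \mid \omega \mbox{ smooth, closed, of comass}\leq 1\}.
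\end{equation}

\begin{definition}
A finite family $\omega_1,\dots,\omega_k$ of smooth closed $q$-forms is \textit{admissible} if $\sum_i|\omega_i(x)|^2\leq 1$ for all $x\in M$. Its quadratic form on $H_q(M;\R)$ is $Q(a):=\sum_i\langle\omega_i,a\rangle^2$.
\end{definition}

We select such a family by maximising a determinant, as in the proof of John's theorem on ellipsoids.

\begin{lemma}\label{john}
Assume that $b:=b_q(M)\geq 1$. Then there is an admissible family whose quadratic form satisfies
$$\|a\|^2\leq 5\binom nq\, b\, Q(a)\quad\mbox{ for all } a\in H_q(M;\R).$$
\end{lemma}

\begin{proof}
Determinants are taken in a fixed basis of $H_q(M;\R)$. If the family is admissible and $\sum c_i^2=1$, then $\sum c_i\omega_i$ has comass at most $1$. Thus $Q(a)\leq\|a\|^2$, and the supremum $\Delta$ of $\det Q$ over all admissible families is finite. It is positive, as one sees from small multiples of forms representing a basis of $H^q(M;\R)$. Choose a family with $\det Q\geq\Delta/2$, and let $Q^*$ be the dual quadratic form on $H^q(M;\R)$.

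Let $\omega$ be a smooth closed form with $|\omega(x)|\leq 1$ everywhere and put $u:=1/(b+1)$. The forms $\sqrt{1-u}\,\omega_i$ together with $\sqrt u\,\omega$ are again admissible, so that
$$(1-u)^b\left(1+\frac{Q^*([\omega])}{b}\right)\det Q\leq\Delta\leq 2\det Q.$$
Since $(1-u)^b\geq 1/e$ we get $Q^*([\omega])\leq(2e-1)b<5b$. A closed form of comass at most $1$ therefore has $Q^*([\omega])\leq 5\binom nq b$, and the lemma follows from (\ref{federer}).
\end{proof}

\begin{prop}\label{upperbound}
Let $n=q_1+\dots+q_m$ with $m\geq 2$ and $q_j\geq 1$, and assume that the cup product
$$H^{q_1}(M;\R)\times\dots\times H^{q_m}(M;\R)\to H^n(M;\R)$$
is not identically zero. Put $\beta_j:=b_{q_j}(M)$. Then
$$\prod_{j=1}^m\stsys_{q_j}(M)\leq C\,\beta_1\cdots\beta_{m-2}\sqrt{\beta_{m-1}\beta_m}\,\vol(M),$$
where
$$C=\frac{n!}{q_1!\cdots q_m!}\prod_{j=1}^m\left(5\binom n{q_j}\right)^{1/2}.$$
\end{prop}

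\begin{proof}
For each $j$ let $\omega^j_1,\dots,\omega^j_{k_j}$ be a family of $q_j$-forms as in Lemma \ref{john}. Its quadratic form makes $L_j:=H_{q_j}(M;\Z)_{\R}$ a Euclidean lattice with
\begin{equation}\label{minL}
\min(L_j)\geq\frac{\stsys_{q_j}(M)^2}{5\binom n{q_j}\beta_j},
\end{equation}
and $a\mapsto(\langle\omega^j_i,a\rangle)_i$ embeds $L_j$ isometrically in $\R^{k_j}$.

The cup product, evaluated on $[M]$, is a non-zero multilinear form which is integral on integral classes. It is therefore a non-zero element $z$ of $L_1\otimes\dots\otimes L_m$. The image of $z$ in $\R^{k_1}\otimes\dots\otimes\R^{k_m}$ equals $\int_M Z(x)\,d\vol(x)$, where $Z(x)$ has the coordinates $*(\omega^1_{i_1}\wedge\dots\wedge\omega^m_{i_m})(x)$.

Fix $x$ and an oriented orthonormal basis of $T_xM$. For $I\subset\{1,\dots,n\}$ with $q_j$ elements let $v^j_I\in\R^{k_j}$ be the vector of the $I$-th coefficients of the forms $\omega^j_i(x)$. By admissibility $|v^j_I|\leq 1$. Now
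$$Z(x)=\sum\pm\, v^1_{I_1}\otimes\dots\otimes v^m_{I_m},$$
the sum being over the ordered partitions of $\{1,\dots,n\}$ into sets of sizes $q_1,\dots,q_m$. We take trace norms with respect to the splitting into the first $m-1$ factors and the last one. Each summand has trace norm at most $1$, and integration gives
$$\|z\|_{\tr}\leq\frac{n!}{q_1!\cdots q_m!}\vol(M).$$
It remains to combine this with Corollary \ref{several}(b) and (\ref{minL}).
\end{proof}

\section{Products of wedges of spheres.}\label{spheres}

From now on $m,q\geq 2$ and $n=mq$. Let $W$ be the wedge of $d$ oriented spheres $S^q$ and put $Y:=W^m$. This complex is $(q-1)$-connected, and
$$H_q(Y;\Z)=(\Z^d)^m,\qquad H_n(Y;\Z)=(\Z^d)^{\otimes m}.$$
The standard basis of $H_n(Y;\Z)$ corresponds to the open $n$-cells $Y_I$ of $Y$, where $I\in\{1,\dots,d\}^m$. On $\R^d$, on $(\R^d)^m$ and on $(\R^d)^{\otimes m}$ we denote by $|\cdot|_1$ the sum of the absolute values of the coordinates.

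The next lemma is an instance of Babenko's method of pulling back metrics from polyhedra \cite{Babenko}, see also \cite{KS,Brunnbauer}. We give a proof in the form that we need.

\begin{lemma}\label{pull}
Let $M$ be an $n$-manifold, $g:M\to Y$ a continuous map and $\varepsilon>0$. Then $M$ has a Riemannian metric for which
$$\vol(M)\leq|g_*[M]|_1+\varepsilon\quad\mbox{ and }\quad\|a\|\geq|g_*a|_1\ \mbox{ for all } a\in H_q(M;\R).$$
\end{lemma}

\begin{proof}
Let $c_I$ be the coordinates of $g_*[M]$ and let $Y'$ be the $(n-1)$-skeleton of $Y$, which is simply connected. We first bring $g$ into a normal form. Let $D\subset M$ be a smooth closed disc. The complement of its interior has the homotopy type of a complex of dimension less than $n$, so after a homotopy $g$ maps this complement to $Y'$. The class of $g|_D$ in $H_n(Y,Y')$ then has the coordinates $c_I$.

Choose disjoint closed discs in the interior of $D$, $|c_I|$ of them for each $I$. Map those belonging to $I$ by a characteristic map of $Y_I$ which is a diffeomorphism from the open disc onto $Y_I$, with the orientation given by the sign of $c_I$. The rest of $D$ retracts onto the boundaries of these discs joined by a tree of arcs, so we may extend the map by sending this rest to $Y'$. The resulting map $(D,\partial D)\to(Y,Y')$ has the same homology class as $g|_D$. By the relative Hurewicz theorem the two are homotopic as maps of pairs, and the homotopy extends, with values in $Y'$, to the complement of $D$. So we may assume that $g^{-1}(Y_I)$ consists of $|c_I|$ open discs, each mapped diffeomorphically onto $Y_I$.

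Next we replace $g$ by a smooth map. Give $S^q$ the round metric of volume $1$ and let $*$ be its base point. Let $P:=(S^q)^{md}$ with the product metric, the coordinates being arranged in $m$ groups of $d$. Then $Y$ is the set of points of $P$ which have at most one coordinate different from $*$ in each group, and each $Y_I$ has volume $1$. Choose open balls $U,U'\subset S^q$ with $\overline U\subset U'$ and $*\notin\overline{U'}$. Let $A$ be the closed set of those $x\in M$ for which $g(x)$ has a coordinate in $\overline{U'}$ in each group. The map $g$ is smooth near $A$. By Whitney approximation it is homotopic in $P$ to a smooth map $g':M\to P$ which agrees with $g$ on $A$ and is so close to $g$ that
\begin{equation}\label{close}
\mbox{if a coordinate of } g'(x) \mbox{ is in } U, \mbox{ then that coordinate of } g(x) \mbox{ is in } U'.
\end{equation}
Let $\phi:S^q\to S^q$ be a smooth map of degree $1$ which sends $U$ diffeomorphically onto $S^q\setminus\{*\}$ and the complement of $U$ to $*$. Put $h:=(\phi\times\dots\times\phi)\circ g'$. Then $h$ is homotopic to $g$ in $P$.

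Only the coordinates of $g'(x)$ lying in $U$ contribute to $dh_x$, and by (\ref{close}) each group contains at most one of these. Hence $dh_x$ has rank less than $n$ unless each group contains exactly one. In that case $x$ lies in the interior of $A$, where $g'=g$. The set on which $h$ has rank $n$ thus consists of one open subset of each of our discs, and $h$ maps this subset diffeomorphically onto the corresponding cell $Y_I$. So the pull-back of the metric of $P$ is a positive semidefinite form on $M$ of total volume $\sum|c_I|$. Adding a small multiple of any Riemannian metric, we obtain a metric of volume at most $\sum|c_I|+\varepsilon$ for which $h$ is $1$-Lipschitz.

Finally let $\alpha_1,\dots,\alpha_{md}$ be the volume forms of the factors of $P$ and let $\alpha=\sum\pm\alpha_i$ with arbitrary signs. Let $v_1,\dots,v_q$ be orthonormal tangent vectors of $P$, with components $v_l^i$ in the $i$-th factor. As $q\geq 2$,
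$$|\alpha(v_1,\dots,v_q)|\leq\sum_i|v_1^i|\,|v_2^i|\leq 1.$$
So $\alpha$ and $h^*\alpha$ have comass at most $1$. For a suitable choice of the signs $\langle h^*\alpha,a\rangle=|g_*a|_1$, which gives $\|a\|\geq|g_*a|_1$.
\end{proof}

To control the stable systole we need maps that are injective on $H_q$. They are supplied by surgery below the middle dimension.

\begin{lemma}\label{surgery}
Let $0\neq t_0\in(\Z^d)^{\otimes m}$. If $m=2$ assume that $t_0=\sum_{s=1}^d e_s\otimes e_s$. Then there are a $(q-1)$-connected $n$-manifold $M$ and a map $f:M\to Y$ such that $f_*[M]=t_0$ and $f_*$ is injective on $H_q(M;\Z)$. For $m=2$ one may take for $M$ the connected sum of $d$ copies of $S^q\times S^q$.
\end{lemma}

\begin{proof}
Write $t_0$ as a sum of standard basis tensors with signs. Each summand is the fundamental class of a copy of $(S^q)^m$ in $Y$, suitably oriented. Let $M_0$ be the connected sum of these manifolds. Pinching it to their wedge gives a map $f_0:M_0\to Y$ with $f_{0*}[M_0]=t_0$. The manifold $M_0$ is $(q-1)$-connected and stably parallelisable. For $m=2$ the map $f_0$ is an isomorphism on $H_q$ and we are done.

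Let $m\geq 3$, so that $n\geq 2q+2$. Let $K$ be the kernel of $f_{0*}$ on $H_q(M_0;\Z)=\pi_q(M_0)$, and represent a basis of $K$ by disjoint embedded spheres. Their normal bundles are stably trivial of rank greater than $q$, hence trivial. Let $M$ be the result of surgery on these spheres and let $X$ be the cobordism from $M_0$ to $M$.

Up to homotopy $X$ arises from $M_0$ by attaching $(q+1)$-cells along the spheres. So $X$ is $(q-1)$-connected with $H_q(X;\Z)=H_q(M_0;\Z)/K$, and $f_0$ extends to $X$ because $\pi_q(Y)=H_q(Y;\Z)$. On the other hand $X$ arises from $M$ by attaching cells of dimension $n-q\geq q+2$. Hence $M$ is $(q-1)$-connected and $H_q(M;\Z)=H_q(X;\Z)$. The restriction $f$ of the extended map to $M$ has the required properties.
\end{proof}

For a lattice $L$ of full rank in $\R^d$ put $\lambda(L):=\min\{|x|_1\mid 0\neq x\in L\}$. We call
$$t:=\sum_{s=1}^d e_s\otimes\dots\otimes e_s\in(\R^d)^{\otimes m}$$
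the \textit{diagonal tensor}. The lattices in the next proposition need not be rational. We approximate them by means of self-maps of large degree, a device used for related purposes in \cite{KS,BKSW}.

\begin{prop}\label{realise}
Let $L_1,\dots,L_m$ be lattices of full rank in $\R^d$ with $t\in L_1\otimes\dots\otimes L_m$. If $m=2$ assume that $L_2$ is the dual lattice $L_1^*$. Then there is a $(q-1)$-connected $n$-manifold $M$ with $b_q(M)\leq md$ and with a non-zero product of $m$ classes of $H^q(M;\R)$, such that
$$\sup\frac{\stsys_q(M)^m}{\vol(M)}\geq\frac{\lambda(L_1)\cdots\lambda(L_m)}{d}.$$
Here the supremum is over the Riemannian metrics on $M$. For $m=2$ one may take for $M$ the connected sum of $d$ copies of $S^q\times S^q$.
\end{prop}

\begin{proof}
Rescaling the $L_j$ by positive factors of product $1$, we may assume that all $\lambda(L_j)$ have the same value $\lambda$. Write $L_j=A_j\Z^d$ with invertible real matrices $A_j$, where $A_2$ is the inverse transpose of $A_1$ if $m=2$. Then
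$$t_0:=(A_1^{-1}\otimes\dots\otimes A_m^{-1})\,t$$
satisfies the hypothesis of Lemma \ref{surgery}. Let $f:M\to Y$ be given by that lemma. The injectivity of $f_*$ gives $b_q(M)\leq md$. Since $f_*[M]\neq 0$ and $H^n(Y;\R)$ is spanned by products of $m$ classes of degree $q$, one of these products has a non-zero pull-back to $M$.

For a large integer $N$ let $B_j$ be the integral matrix obtained by rounding the entries of $NA_j$, so that $N^{-1}B_jA_j^{-1}$ tends to the identity as $N\to\infty$. As $\pi_q(W)=\Z^d$, there is a map $\psi_j:W\to W$ inducing $B_j$ on $H_q$. Put
$$g:=(\psi_1\times\dots\times\psi_m)\circ f.$$
Then $N^{-m}g_*[M]=N^{-m}(B_1\otimes\dots\otimes B_m)t_0$ tends to $t$, whence
$$|g_*[M]|_1=(1+o(1))\,N^md.$$
If $0\neq a\in H_q(M;\Z)$, then $f_*a=(a_1,\dots,a_m)$ is a non-zero element of $(\Z^d)^m$, and
$$|g_*a|_1=\sum_j|B_ja_j|_1\geq(1-o(1))\,N\sum_j|A_ja_j|_1\geq(1-o(1))\,N\lambda,$$
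with an error term that does not depend on $a$. Lemma \ref{pull}, with $\varepsilon=1$, now provides metrics on $M$ of volume at most $(1+o(1))N^md$ and of stable $q$-systole at least $(1-o(1))N\lambda$.
\end{proof}

\begin{cor}\label{sum}
Let $q\geq 2$ and let $M$ be the connected sum of $d$ copies of $S^q\times S^q$. Then the supremum of $\stsys_q(M)^2/\vol(M)$ over all metrics lies between $d/(4e^2)$ and $10\binom{2q}q^2d$.
\end{cor}

\begin{proof}
The upper bound is Proposition \ref{upperbound}. Since $t\in L\otimes L^*$ for every lattice $L$, the lower bound follows from Proposition \ref{realise} once we find $L$ with $\lambda(L)$ and $\lambda(L^*)$ at least $d/(2e)$. For $d=1$ take $\Z$. For $d\geq 2$ the set $\{x\mid |x|_1<d/(2e)\}$ has volume $(d/e)^d/d!<1$. Non-zero lattice points come in pairs, so by Siegel's mean value theorem \cite{Siegel} a random lattice of covolume $1$ has a non-zero point in this set with probability less than $1/2$. The dual lattice has the same distribution, so some $L$ satisfies both conditions.
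\end{proof}

\section{Lattices from totally real fields.}\label{fields}

For $m\geq 3$ we obtain lattices whose tensor product contains $t$ from number fields. Let $F$ be a totally real field of degree $d$, with ring of integers $\mathcal O_F$, different $\mathcal D_F$, discriminant $D_F$ and \textit{root discriminant} $\delta_F:=D_F^{1/d}$. We embed $F$ in $\R^d$ by its $d$ real embeddings. The standard inner product becomes the trace form, so $\mathcal O_F$ and $\mathcal D_F^{-1}$ are dual lattices.

\begin{lemma}\label{field}
Put $L_1=\dots=L_{m-1}:=\mathcal D_F^{-1}$ and $L_m:=\mathcal O_F$. Then
\begin{itemize}
\item[(a)] $t\in L_1\otimes\dots\otimes L_m$.
\item[(b)] $\lambda(\mathcal O_F)\geq d$ and $\lambda(\mathcal D_F^{-1})\geq d/\delta_F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $x_1,\dots,x_m\in F$ one has
$$t\cdot(x_1\otimes\dots\otimes x_m)=\Tr_{F/\Q}(x_1\cdots x_m).$$
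This is an integer if $x_1,\dots,x_{m-1}\in\mathcal O_F$ and $x_m\in\mathcal D_F^{-1}$. So $t$ lies in the dual of $L_1^*\otimes\dots\otimes L_m^*$, which is $L_1\otimes\dots\otimes L_m$.

(b) One has $|x|_1\geq d\,|N_{F/\Q}(x)|^{1/d}$. The absolute value of the norm of a non-zero element is at least $1$ on $\mathcal O_F$ and at least $D_F^{-1}$ on $\mathcal D_F^{-1}$.
\end{proof}

As in the construction of dense sphere packings in \cite{LT}, we take the fields from a class field tower. By the theorem of Golod and Shafarevich (see \cite{GS,Roquette}) there is a real quadratic field $F_1$ whose maximal pro-$2$ extension unramified at all places, finite and infinite, has infinite degree. An infinite pro-$2$ group has open subgroups of every index $2^j$, and an unramified extension has the same root discriminant as its base field. Putting $\delta:=\delta_{F_1}$, and using $\Q$ in degree $1$, we obtain the following.

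\medskip
\noindent{\bf Fact:} For every $j\geq 0$ there is a totally real field of degree $2^j$ with root discriminant at most $\delta$.

\subsection{An application to the stable systolic constant.}

\begin{theorem}\label{main}
There is an absolute constant $\delta$ such that for all $m,q\geq 2$ and all $b\geq m$
$$\left(\frac{b}{2m\delta}\right)^{m-1}\leq\ \sigma_{m,q}(b)\ \leq\ \frac{(mq)!}{(q!)^m}\left(5\binom{mq}q\right)^{m/2}b^{m-1}.$$
The lower bound remains true if one admits only $(q-1)$-connected manifolds.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{upperbound} with $q_1=\dots=q_m=q$.

For the lower bound let $d$ be the power of $2$ with $md\leq b<2md$, and let $F$ be a totally real field of degree $d$ with $\delta_F\leq\delta$. The lattices of Lemma \ref{field} satisfy the hypotheses of Proposition \ref{realise}, including $L_2=L_1^*$ if $m=2$. The manifold given by that proposition has $b_q(M)\leq md\leq b$, so
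$$\sigma_{m,q}(b)\geq\frac{(d/\delta)^{m-1}\,d}{d}\geq\left(\frac b{2m\delta}\right)^{m-1}. \qedhere$$
\end{proof}

\begin{remark}
\begin{enumerate}
\item The same lattices show that the exponent in Corollary \ref{several}(a) is optimal. Indeed $t\cdot t=d$, while $x\cdot x\geq d\,|N_{F/\Q}(x)|^{2/d}$ gives $\min(\mathcal O_F)\geq d$ and $\min(\mathcal D_F^{-1})\geq d/\delta^2$. Hence
$$\min(L_1\otimes\dots\otimes L_m)\leq(\delta^2/d)^{m-1}\prod_{j=1}^m\min(L_j).$$
For $m=2$ a loss of this order is due to Steinberg (see \cite[Chapter II, Section 9]{MH}). Applying his example to pairs of factors gives only the exponent $\lfloor m/2\rfloor$.
\item Theorem \ref{main} determines the order of growth in $b$, but not the best constants. For classes of different degrees we have proved only the upper bound of Proposition \ref{upperbound}, and we do not claim that it is sharp.
\end{enumerate}
\end{remark}

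\end{document}
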